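\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\para}{\par\medskip\noindent\refstepcounter{theorem}{\bf(\thetheorem)}\ }
\newcommand{\step}[1]{\par\smallskip\noindent{\em #1}}
\DeclareMathOperator{\Rf}{Ref}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\pb}{^{[*]}}
\newcommand{\lo}{^{\leq1}}

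\title{A characterization of almost principal fiber bundles by reflexive sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hashimoto proved that an almost principal bundle between locally Krull
schemes induces an equivalence of the categories of equivariant reflexive
sheaves. We give a necessary and sufficient condition for an equivariant
morphism to induce such an equivalence. For affine group schemes of finite
presentation, it yields the converse of his theorem. For more general
group schemes, it is strictly weaker than being almost principal.
We also prove that every equivalence which is linear over the
representations of the quotient group comes from such a morphism and a
twist by a sheaf of rank one. Nothing is assumed about the stabilizers or
the characteristic, and the schemes need not be Noetherian.
\end{abstract}

\setcounter{section}{-1}
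\section{Introduction}

\para
Let $f:G\to H$ be an fpqc homomorphism of flat group schemes over a scheme
$S$, and $N=\Ker f$. Let $X$ be a $G$-scheme and $Y$ an $H$-scheme, both
locally Krull. We write $X\lo$ for the set of points of codimension at
most one, and call a subset {\em large} if it contains $X\lo$.
A {\em $G$-enriched rational almost principal $N$-bundle} is a diagram of
$G$-schemes
\begin{equation}\label{diagram.eq}
X\overset{i}{\hookleftarrow}U\xrightarrow{\ \rho\ }V\overset{j}{\hookrightarrow}Y
\end{equation}
in which $U$ and $V$ are large open subsets and $\rho$ is a principal
$N$-bundle. A $G$-morphism $X\to Y$ which restricts to such a $\rho$ is a
{\em $G$-enriched almost principal $N$-bundle}.
The main theorem of Hashimoto's paper \cite[Theorem~11.2]{H3} states that
\[
i_*\rho^*j^*:\Rf(H,Y)\to\Rf(G,X)
\]
is then an equivalence, where $\Rf$ denotes the category of equivariant
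reflexive sheaves. The notion and the theorem have since been applied to
Cox rings, invariant rings and noncommutative resolutions
\cite{Vezier,H4,Hirano}. As far as we know, only this implication has been
proved in general.

\para
Our first purpose is to find the exact condition for the equivalence.
Assume that $G$ is quasi-compact and quasi-separated over $S$, and that $H$
is affine over $S$. Since $i_*$ and $j^*$ are always equivalences, we
consider a $G$-morphism $\varphi:X\to Y$. We assume that it is
quasi-separated and sends generic points to generic points, and we set
$\varphi\pb M=(\varphi^*M)^{**}$.
For $y\in Y$, set $X_{(y)}=X\times_Y\Spec\cO_{Y,y}$.

Theorem~\ref{criterion.thm} says that {\em
$\varphi\pb:\Rf(H,Y)\to\Rf(G,X)$ is an equivalence if and only if the
following three conditions hold.}
\begin{enumerate}
\item[\bf W1] $\varphi(X\lo)=Y\lo$.
\item[\bf W2] For each $y\in Y\lo$, the map $\cO\to\Psi_*\cO$ is an
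isomorphism, where $\Psi:N\times X_{(y)}\to X_{(y)}\times_YX_{(y)}$ is
given by $\Psi(n,x)=(nx,x)$.
\item[\bf W3] For each affine open subset $V$ of $Y$, the scheme
$\varphi^{-1}(V)$ has a quasi-compact large open subset.
\end{enumerate}

\para
If $N$ is affine, {\bf W2} can be replaced by the condition that
$X_{(y)}\to\Spec\cO_{Y,y}$ is a principal $N$-bundle for $y\in Y\lo$
(Proposition~\ref{affine.prop}). If, moreover, $N$ is of finite
presentation and $\varphi$ is quasi-compact, we obtain the converse of
Hashimoto's theorem: {\em $\varphi\pb$ is an equivalence if and only if
$\varphi$ is a $G$-enriched almost principal $N$-bundle}
(Theorem~\ref{converse.thm}).

Without either condition on $N$ this converse is false, and the criterion
gives equivalences to which his theorem does not apply. In
Example~\ref{dense.ex} the image of $\varphi$ contains no nonempty open
set. Example~\ref{anti.ex} gives a counterexample for every non-affine
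algebraic group over a field.

\para
Our second purpose is to remove the assumption that a morphism is given.
Let $S$ be the spectrum of a field, or more generally as in
(\ref{abstract.par}). Let $X$ and $Y$ be quasi-compact and quasi-separated,
and let $Y$ be $H$-connected. Theorem~\ref{abstract.thm} says that {\em
every $\Rep(H)$-linear equivalence $\Rf(H,Y)\to\Rf(G,X)$ has the form
\[
M\mapsto i_*\rho\pb\bigl((L\otimes M)^{**}\bigr)
\]
for a unique class $[L]\in\Cl(H,Y)$ and an essentially unique
$G$-morphism $\rho$, defined on a large open subset of $X$, which satisfies
{\bf W1}--{\bf W3}.} Thus for affine algebraic groups, the existence of
such an equivalence produces a diagram (\ref{diagram.eq}), and Hashimoto's
theorem accounts for all these equivalences up to twists. When $H$ is
trivial, $\Rep(H)$-linearity is just linearity over the base.

\para
Hashimoto's implication holds for all flat $G$ and $H$. The criterion does
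not: it fails if $G$ is not quasi-compact or if $H$ is not affine
(Example~\ref{sharp.ex}). We do not know whether the assumptions of
quasi-separatedness are needed.

\para
Here is the closest earlier work. For affine schemes and the categories
of all modules, taking invariants is an equivalence if and only if the
extension is faithfully flat and Galois. This goes back to Oberst and Doi,
and was extended to Hopf algebras by Schneider; see
\cite{Oberst,Schneider}. The idea of testing the equivalence on an induced
module is taken from there. Lemma~\ref{serre.lem} adapts an argument of
Serre \cite{Serre}.

Theorem~\ref{abstract.thm} is modeled on Gabriel's reconstruction theorem
\cite{Gabriel,Brandenburg}. Without group actions, Calabrese and Pirisi
\cite{CP}, extending work of Meinhardt and Partsch, recovered a variety in
a given codimension from a quotient of its category of coherent sheaves.
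Bodzenta and Bondal \cite{BB} recovered a normal surface, up to closed
points, from its reflexive sheaves. We make no claim of novelty for
varieties with trivial groups. The passage from $G$ to $N$ by the regular
representation in Lemma~\ref{deequiv.lem} is the known device of
de-equivariantization; see \cite{AG}.

\para
Section~\ref{div.sec} treats divisorial modules. The criterion is proved
in section~\ref{criterion.sec}, and specialized to affine $N$ in
section~\ref{affine.sec}. Section~\ref{abstract.sec} classifies the
equivalences. Section~\ref{ex.sec} contains an application to small
actions and the examples.

\section*{\large Chapter~0. Preliminaries}

\section{Divisorial modules}\label{div.sec}

\para\label{conv.par}
Products without a subscript are over $S$, and sheaves of modules are
quasi-coherent. {\em Concentrated} means quasi-compact and
quasi-separated. For a $G$-scheme $X$, the maps $a,p:G\times X\to X$ are
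the action and the projection. Throughout sections
\ref{div.sec}--\ref{abstract.sec},
\begin{quote}
$f:G\to H$ is an fpqc homomorphism of flat $S$-group schemes with kernel
$N$, $G$ is concentrated over $S$, and $H$ is affine over $S$.
\end{quote}
So $N$ is flat and concentrated over $S$. We use the enriched descent
theorem \cite[(6.21)]{H2}: pullback along a $G$-enriched principal
$N$-bundle $U\to V$ is an equivalence from $(H,\cO_V)$-modules to
$(G,\cO_U)$-modules.

Let $Y$ be locally Krull, that is, covered by spectra of Krull domains. It
is a disjoint union of integral schemes. If $Y$ is quasi-compact, a dense
open subset misses only finitely many points of $Y\lo$. Hence every open
subset of a quasi-compact $Y$ has a quasi-compact large open subset.
We set $Y_{(y)}=\Spec\cO_{Y,y}$. If $y\in Y\lo$, every open subset of
$Y_{(y)}$ is affine, and so every morphism from $Y_{(y)}$ is affine.

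\para\label{div.par}
We recall some facts from \cite[sections 2 and 5]{Fossum} and
\cite[section~5]{H1}. Let $A$ be a Krull domain with field of fractions
$K$, and let $P$ run through its primes of height one. An $A$-module $M$
is {\em divisorial} if
\[
0\to M\to M\otimes K\to\textstyle\bigoplus_P(M\otimes K)/M_P
\]
is exact. Flat modules are divisorial. So are localizations, finite sums
and directed unions of divisorial modules, and the kernel of a map from a
divisorial module to a torsion-free one.

Call a module $L$ {\em bounded} if its image $\bar L$ in $L\otimes K$ lies
in a finitely generated submodule. Then $L^{**}=\bigcap_P\bar L_P$, and
every map from $L$ to a divisorial module factors uniquely through
$L^{**}$. A module is {\em reflexive} if it is bounded and divisorial.
These notions are local, and so apply to sheaves on a locally Krull
scheme $X$. A map of divisorial sheaves is an isomorphism if it is so at
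each point of $X\lo$.

\para\label{syz.par}
Let $L$ be bounded. Choose a complex $A^m\to A^n\to\bar L\to0$ which is
exact after tensoring with $K$, and in which $A^n\to\bar L$ is surjective
at every $P$. For divisorial $B$ we have $\Hom(L,B)=\Ker(B^n\to B^m)$.
Hence a reflexive module is the kernel of a map of finite free modules,
and $L^*$ commutes with flat base change. It follows that duals and double
duals of bounded equivariant sheaves are equivariant, and so is the sheaf
of homomorphisms between two reflexive equivariant sheaves.

We denote by $\Rf(G,X)$ the category of $(G,\cO_X)$-modules which are
reflexive as $\cO_X$-modules, and by $\Cl(G,X)$ the group of classes of
those of rank one. If $i:U\to X$ is a $G$-stable large open subset, $i^*$
and $i_*$ are quasi-inverse equivalences between $\Rf(G,X)$ and $\Rf(G,U)$
\cite[(5.31)]{H1}.

\begin{lemma}\label{push.lem}
Let $X$ be locally Krull and $F$ a reflexive $\cO_X$-module.
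\begin{enumerate}
\item[\bf 1] If $b,c:Z\to X$ are flat and $c$ is concentrated, then
$c_*b^*F$ is divisorial.
\item[\bf 2] If $\varphi:X\to Y$ is quasi-separated and satisfies {\bf W3},
then $\varphi_*F$ is quasi-coherent and commutes with flat base change.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf 1}. Let $V=\Spec A$ be an integral affine open subset of $X$. On a
small affine open subset of $c^{-1}(V)$, the sections of $b^*F$ form the
kernel of a map of flat $A$-modules by (\ref{syz.par}). So they are
divisorial. The module $\Gamma(c^{-1}(V),b^*F)$ is the kernel of a map
between finite sums of such modules.

{\bf 2}. We may assume that $Y$ is affine. Let $j:X_0\to X$ be a
quasi-compact large open subset. Then $F=j_*j^*F$, and both $j$ and
$\varphi j$ are concentrated. Apply flat base change to each of them.
\end{proof}

\para\label{ind.par}
Let $X$ be a $G$-scheme, $c:W\to X$ a concentrated morphism, and $M$ an
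$\cO_W$-module. Pull $M$ back to $G\times W$, and push it forward along
$(g,w)\mapsto gc(w)$. We denote the result by $\Ind_G(W,M)$. Left
translation makes it a $(G,\cO_X)$-module, and restriction to the unit
section gives
\begin{equation}\label{adj.eq}
\Hom_{G,\cO_X}(F,\Ind_G(W,M))\cong\Hom_{\cO_W}(c^*F,M).
\end{equation}
The functor $\Ind_G(W,?)$ is left exact and commutes with directed unions.
We write $\Ind_G(W)$ for $\Ind_G(W,\cO_W)$.

\begin{lemma}\label{serre.lem}
On a locally Krull $G$-scheme $X$, every divisorial $(G,\cO_X)$-module $F$
is the directed union of its reflexive $(G,\cO_X)$-submodules.
\end{lemma}

\begin{proof}
First forget $G$. A section $s$ of $F$ over an integral open set lies in
the reflexive submodule $F\cap\cO s$, formed in the generic fiber on the
corresponding component. Two reflexive submodules $M$, $M'$ lie in
$(M+M')^{**}\subset F$. So $F$ is the directed union of its reflexive
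$\cO_X$-submodules $M$.

Let $\omega:F\to\Ind_G(X,F)$ be the unit of (\ref{adj.eq}), and set
$M^\natural=\omega^{-1}(\Ind_G(X,M))$. This is a $(G,\cO_X)$-submodule of
$F$. Restricting to the unit section, we see that $M^\natural\subset M$.
The module $\Ind_G(X,F)$ is the directed union of the $\Ind_G(X,M)$, which
are divisorial by Lemma~\ref{push.lem}. So $F=\bigcup M^\natural$. Being
the kernel of $F\oplus\Ind_G(X,M)\to\Ind_G(X,F)$, each $M^\natural$ is
divisorial, and hence reflexive.
\end{proof}

\begin{lemma}\label{cover.lem}
Let $X$ be a locally Krull $G$-scheme, $F\in\Rf(N,X)$ and $x\in X\lo$.
There are $P\in\Rf(G,X)$ and an $(N,\cO_X)$-linear map $P\to F$ which is
surjective at $x$. If $X$ is quasi-compact, it can be chosen to be
surjective at every point of $X\lo$.
\end{lemma}

\begin{proof}
Let $G\times N$ act on $G\times X$ by $(g',n)(g,x)=(g'gn^{-1},nx)$. The map
$G\times X\to H\times X$ given by $(g,x)\mapsto(f(g),gx)$ is a
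$(G\times N)$-enriched principal $N$-bundle. So $p^*F$ descends to a
$G$-equivariant sheaf on $H\times X$, whose restriction to the unit section
is $F$ as an $(N,\cO_X)$-module. Let $I$ be its direct image on $X$. As $H$
is affine, restriction gives an $N$-linear surjection $I\to F$.

By descent, $I$ is the kernel of a map $a_*p^*F\to a'_*p'^*F$, where
$a',p':N\times G\times X\to X$ are $a$ and $p$ composed with the projection.
So $I$ is divisorial by Lemma~\ref{push.lem}. As $F_x$ is finitely
generated, Lemma~\ref{serre.lem} gives $P\subset I$. If $X$ is
quasi-compact, first make $P\to F$ surjective at the generic points. It is
then surjective at all but finitely many points of $X\lo$, and we enlarge
$P$.
\end{proof}

\section*{\large Chapter~1. Main Results}

\section{A necessary and sufficient condition}\label{criterion.sec}

\para\label{phi.par}
In this section and the next, $\varphi:X\to Y$ is a quasi-separated
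$G$-morphism from a locally Krull $G$-scheme to a locally Krull $H$-scheme,
which sends generic points to generic points. For reflexive $M$, the sheaf
$\varphi^*M$ is bounded. So we have the functor
\[
\varphi\pb=(\varphi^*?)^{**}:\Rf(H,Y)\to\Rf(G,X).
\]
A torsion-free module over a field or a discrete valuation ring is flat.
Hence $\varphi$ is flat at every point which it maps into $Y\lo$.

\begin{definition}
We say that $\varphi$ is {\em weakly principal in codimension one} if it
satisfies {\bf W1}, {\bf W2} and {\bf W3}.
\end{definition}

Since $N$ is concentrated and $\varphi$ is quasi-separated, the map $\Psi$
in {\bf W2} is concentrated. So flat base change applies to $\Psi_*$.

\begin{lemma}\label{local.lem}
Let $x\in X\lo$. Assume that $y=\varphi(x)$ lies in $Y\lo$ and that
{\bf W2} holds at $y$. Set $Z=X_{(y)}$ and $A=\cO_{X,x}$.
\begin{enumerate}
\item[\bf 1] The image of the action $N\times\Spec A\to Z$ contains $Z\lo$.
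In particular, $Z$ has a quasi-compact large open subset.
\item[\bf 2] For $F\in\Rf(N,X)$, the $\cO_{Y,y}$-module $M=\Gamma(Z,F)^N$ is
finite free, and $\cO_Z\otimes M\to F|_Z$ is an isomorphism. Moreover,
$\Gamma(Z,\cO_Z)^N=\cO_{Y,y}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $N_A=N\times\Spec A$ and $Z'=Z\times_Y\Spec A$. The orbit map
$\psi:N_A\to Z'$ is a flat base change of $\Psi$, so
$\psi_*\cO=\cO$. Note that $\cO_{Y,y}\to A$ is faithfully flat.

{\bf 1}. Let $x'\in Z\lo$, $A'=\cO_{X,x'}$ and $T=N_A\times_Z\Spec A'$.
By flat base change, $\Gamma(T,\cO)=A'\otimes_{\cO_{Y,y}}A$, which is
faithfully flat over $A'$. If $x'$ were not in the image, a generator of
the maximal ideal of $A'$ would be invertible on $T$. This is impossible.
The last assertion holds because $N_A$ is quasi-compact.

{\bf 2}. Let $F'$ be the pullback of $F$ to $Z'$. Locally $F$ is the kernel
of a map of finite free modules, and both $Z'$ and $N_A$ are flat over $Z$.
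Hence $F'=\psi_*\psi^*F'$. The linearization of $F$ identifies $\psi^*F'$
with $\cO_{N_A}\otimes_AF_x$, where $N$ acts on the first factor by left
translation. So $F'\cong\cO_{Z'}\otimes_AF_x$ and $\Gamma(Z',F')^N=F_x$.
By {\bf 1} and Lemma~\ref{push.lem}, we also have
$\Gamma(Z',F')^N=A\otimes M$. Thus all the assertions hold after the
faithfully flat extension $\cO_{Y,y}\to A$.
\end{proof}

\begin{theorem}\label{criterion.thm}
The functor $\varphi\pb:\Rf(H,Y)\to\Rf(G,X)$ is an equivalence if and only
if $\varphi$ is weakly principal in codimension one. If so,
$(\varphi_*?)^N$ is its quasi-inverse, it preserves ranks, and it induces
an isomorphism $\Cl(H,Y)\cong\Cl(G,X)$.
\end{theorem}

\begin{proof}
Assume {\bf W1}--{\bf W3}, and let $F\in\Rf(G,X)$. By
Lemma~\ref{push.lem}, $\varphi_*F$ is a $(G,\cO_Y)$-module. So
$M=(\varphi_*F)^N$ is an $(H,\cO_Y)$-module, and
$M_y=\Gamma(X_{(y)},F)^N$. Let $V$ be an integral affine open subset of $Y$
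with generic point $\eta$. By {\bf W1},
\begin{equation}\label{cap.eq}
\Gamma(\varphi^{-1}(V),F)=\bigcap_{y\in V\lo}\Gamma(X_{(y)},F).
\end{equation}
So $\varphi_*F$ is divisorial, and hence so is $M$.

By Lemma~\ref{local.lem}, each $M_y$ with $y\in V\lo$ is finite free, and
$\varphi^*M\to F$ is an isomorphism at each point of $X\lo$. A basis of
$M_\eta$ is thus a basis of $F$ at the generic points of $\varphi^{-1}(V)$.
By {\bf W3}, it is a basis at all but finitely many points of codimension
one of $\varphi^{-1}(V)$. By faithful flatness, it is a basis of $M_y$ for
almost all $y\in V\lo$. So $M$ is reflexive, and $\varphi\pb M\cong F$.

For $M'\in\Rf(H,Y)$, the map $M'\to(\varphi_*\varphi\pb M')^N$ is an
isomorphism at each $y\in Y\lo$, since $M'_y$ is free and
$\Gamma(X_{(y)},\cO)^N=\cO_{Y,y}$. So the two functors are quasi-inverse.
Looking at the stalks on $X\lo$, we see that $\varphi\pb$ preserves ranks
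and reflexive tensor products. This gives the assertion on class groups.

Conversely, assume that $\Phi=\varphi\pb$ is an equivalence. If $T$ is an
$(H,\cO_Y)$-module which is flat over $\cO_Y$, write $T=\bigcup T_\lambda$
as in Lemma~\ref{serre.lem}. As $\varphi^*T$ is divisorial, the maps
$\varphi^*T_\lambda\to\varphi^*T$ factor through $\Phi T_\lambda$. They are
generically injective, so
\begin{equation}\label{union.eq}
\varphi^*T=\textstyle\bigcup_\lambda\Phi T_\lambda.
\end{equation}

\step{Step 1. {\bf W2} holds.}
Let $y\in Y\lo$, and let $W$ be an affine open subset of $X_{(y)}$. Then
$W\to Y$ is flat and affine, and $W\to X$ is flat and concentrated. So
$T=\Ind_H(W)$ is flat on $Y$, and $F=\Ind_G(W)$ is divisorial on $X$. Let
$H\times W$ map to $Y$ by the action. This map is affine, so the morphism
\[
\Theta:G\times W\to(H\times W)\times_YX,\qquad(g,w)\mapsto(f(g),w,gw)
\]
induces a $G$-linear map $\theta:\varphi^*T\to F$. For $M\in\Rf(H,Y)$, the
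resulting map
\begin{equation}\label{bij.eq}
\Hom_{H,\cO_Y}(M,T)\to\Hom_{G,\cO_X}(\Phi M,F)
\end{equation}
is bijective, because (\ref{adj.eq}) identifies both sides with
$\Hom_{\cO_W}(M|_W,\cO_W)$.

Every reflexive equivariant submodule of $F$ has the form $\Phi M$, and by
(\ref{bij.eq}) its inclusion factors through $\theta$. So $\theta$ is
surjective by Lemma~\ref{serre.lem}. The kernel of $\Phi T_\lambda\to F$
has the form $\Phi(u)$ for some $u:M\to T_\lambda$, and $u=0$ by
(\ref{bij.eq}). So $\theta$ is injective by (\ref{union.eq}). As the target
of $\Theta$ is affine over $X$, we conclude that $\Theta_*\cO=\cO$.

Now make the base change $f:G\to H$. Then $\Theta$ becomes
\[
G\times N\times W\to(G\times W)\times_YX,\qquad(g,n,w)\mapsto(g,w,gnw).
\]
Under the isomorphism
\begin{equation}\label{untwist.eq}
(G\times W)\times_YX\cong G\times(X\times_YW),\qquad
(g,w,x)\mapsto(g,g^{-1}x,w),
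\end{equation}
this is the product of $G$ with $\Psi:N\times W\to X\times_YW$. As $G$ is
faithfully flat over $S$, {\bf W2} follows.

\step{Step 2. $Y\lo\subset\varphi(X\lo)$.}
Let $T\subset T'$ be flat $(H,\cO_Y)$-modules such that
$\varphi^*T\to\varphi^*T'$ is an isomorphism. We claim that $T=T'$. Let $M$
be a reflexive equivariant submodule of $T'$. An equivalence preserves
fiber products, so $\Phi(M\cap T_\lambda)=\Phi M\cap\Phi T_\lambda$.
By (\ref{union.eq}), $\Phi(M\cap T)=\Phi M$. Hence $M\subset T$, and the
claim follows from Lemma~\ref{serre.lem}.

For $y\in Y\lo$, set $T(y)=\Ind_H(Y_{(y)})$. It is flat, and its module of
invariant global sections is $\cO_{Y,y}$. The sheaf $\varphi^*T(y)$ is the
direct image of the structure sheaf of $(H\times Y_{(y)})\times_YX$. As in
(\ref{untwist.eq}), this scheme becomes $G\times X_{(y)}$ after the base
change $f$.

If $\eta$ is a generic point and $X_{(\eta)}$ is empty, the claim gives
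$T(\eta)=0$, which is absurd. So $\eta$ is the image of a generic point.
Let $y$ be a specialization of $\eta$ of codimension one. If
$y\notin\varphi(X)$, then $X_{(y)}=X_{(\eta)}$. The claim gives
$T(y)=T(\eta)$, so $\cO_{Y,y}=\cO_{Y,\eta}$, which is absurd. Hence a
uniformizer at $y$ is not a unit on the locally Krull scheme $X_{(y)}$. It
vanishes at a point of codimension one, and this point lies over $y$.

\step{Step 3. $\varphi(X\lo)\subset Y\lo$.}
Let $x\in X$ have codimension one. By going-down, it suffices to prove that
$\varphi$ is flat at $x$. Suppose it is not. The morphism
$1_G\times\varphi$ is the base change of $\varphi$ along each of the flat
maps $a,p:G\times Y\to Y$. So for $z\in G\times X$, the morphism $\varphi$
is flat at $a(z)$ if and only if it is flat at $p(z)$. Let $\Omega$ be the
image of the action $c:G\times\Spec\kappa(x)\to X$. It follows that no
point of $\Omega$ maps into $Y\lo$. In particular, $\Omega$ contains no
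generic point.

Let $I=\Ker(\cO_X\to c_*\cO)$. It is a $G$-stable ideal. As $c$ is
concentrated, the zeros of $I$ are the specializations of the points of
$\Omega$. So $I$ is generically the unit ideal, it vanishes at $x$, and all
its zeros of codimension one lie in $\Omega$. The inclusion
$I^{**}\to\cO_X$ has the form $\Phi(u)$ for some $u:M\to\cO_Y$. By Step~2,
$u$ is generically an isomorphism. It is not an isomorphism, so it vanishes
at some point $y$ of codimension one. By Step~2 again, there is a point
$x'$ of codimension one over $y$. Then $I$ vanishes at $x'$, so
$x'\in\Omega$. This is a contradiction.

\step{Step 4. {\bf W3} holds.}
We may assume that $V$ is integral, with generic point $\eta$. By
Lemma~\ref{local.lem}, $X_{(\eta)}$ has finitely many generic points. Take
a quasi-compact open subset $W$ of $\varphi^{-1}(V)$ containing them, and
set $\Sigma=V\lo\setminus\varphi(W)$. For $y\in\Sigma$, let $J_y$ be the
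ideal of the closure of $y$. A point of codimension one over $\Sigma$ lies
outside $W$, on a component which meets $W$. So the intersection
$I=\bigcap_{y\in\Sigma}\varphi\pb J_y$ is locally finite. It is an
$N$-stable reflexive ideal, and is generically the unit ideal.

By Lemma~\ref{cover.lem}, there are $M\in\Rf(H,Y)$ and an $N$-linear map
$u:\Phi M\to I$ which is nonzero at a generic point over $\eta$. Choose
$m\in\Gamma(V,M)$ with $u(m)\neq0$. This function is $N$-invariant. By
Lemma~\ref{local.lem}, it is a nonzero element of $\Gamma(V,\cO_Y)$, and it
vanishes on $\Sigma$. So $\Sigma$ is finite. Enlarging $W$, we may assume
that $V\lo\subset\varphi(W)$. As at the end of Step~2, each $y\in V\lo$ is
then the image of a point of $W\lo$. By {\bf W1} and
Lemma~\ref{local.lem}, the image of $N\times W\to\varphi^{-1}(V)$ is large.
It is quasi-compact, so it lies in a quasi-compact open subset.
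\end{proof}

\section{Affine kernels}\label{affine.sec}

\begin{proposition}\label{affine.prop}
Let $N$ be affine over $S$, and assume {\bf W1}. Then {\bf W2} holds if and
only if $X_{(y)}\to Y_{(y)}$ is a principal $N$-bundle for every
$y\in Y\lo$.
\end{proposition}

\begin{proof}
The `if' part is clear. Assume {\bf W2}, choose $x\in X\lo$ over $y$, and
let $\psi:N_A\to Z'$ be as in the proof of Lemma~\ref{local.lem}. As $N_A$
is affine and $\psi_*\cO=\cO$, there is an $A$-morphism $r:Z'\to N_A$ with
$r\psi=\mathrm{id}$. It is $N$-equivariant, because $1_N\times\psi$ is
bijective on global functions. Hence $Z'\cong N_A\times_AZ_0$, where $Z_0$
is the inverse image under $r$ of the unit section. Under this isomorphism,
$\psi=1\times s$ for a section $s:\Spec A\to Z_0$. By faithful flatness,
$s_*\cO=\cO$. As $s$ is affine by (\ref{conv.par}), it is an isomorphism.
So $X_{(y)}$ becomes a trivial bundle over $\Spec A$.
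\end{proof}

\para\label{limit.par}
We use the following fact \cite[Proposition~C.6]{TT}. If a cofiltered
system of concentrated schemes with affine transition maps has an affine
limit, then its terms are eventually affine.

\begin{theorem}\label{converse.thm}
Assume that $N$ is affine of finite presentation over $S$, and that
$\varphi$ is concentrated. Then $\varphi\pb:\Rf(H,Y)\to\Rf(G,X)$ is an
equivalence if and only if $\varphi$ is a $G$-enriched almost principal
$N$-bundle.
\end{theorem}

\begin{proof}
The `if' part is Hashimoto's theorem \cite[(11.2)--(11.4)]{H3}. Assume that
$\varphi\pb$ is an equivalence. Let $V$ be the set of all $y\in Y$ such
that $X_{(y)}\to Y_{(y)}$ is a principal $N$-bundle. By
Theorem~\ref{criterion.thm} and Proposition~\ref{affine.prop}, $V$ and
$\varphi^{-1}(V)$ are large.

We show that $\varphi$ is a principal bundle over a neighborhood of each
$y\in V$. The scheme $X_{(y)}$ is affine. After shrinking $Y$ around $y$,
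we may assume by (\ref{limit.par}) that $Y=\Spec A$ is integral and
$X=\Spec C$. The bundle $X_{(y)}$ is of finite presentation. So after
shrinking again, there are a principal $N$-bundle $\Spec B\to Y$ and an
equivariant $A$-algebra map $B\to C$; see \cite[\S8 and (11.2.6)]{EGA}.
At each point of $Y\lo$ this is a map of principal bundles, and hence an
isomorphism. The $A$-module $B$ is flat, and $C$ is divisorial by
(\ref{cap.eq}). So $B=C$. Thus $V$ is open, and $\varphi^{-1}(V)\to V$ is a
principal $N$-bundle.

Let $z\in G\times Y$ have local ring $R$, and let
$(g,t)\in G(R)\times Y(R)$ be the canonical point. The action of $g$
identifies the base changes of $\varphi$ along $t$ and along $gt$, and it
respects the actions of $N$ up to conjugation by $g$. The ring $R$ is
faithfully flat over the local rings at $p(z)$ and at $a(z)$. So
$p(z)\in V$ if and only if $a(z)\in V$. Hence $V$ is stable.
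\end{proof}

The theorem applies as well to rational maps. Consider a diagram
(\ref{diagram.eq}) in which $U$ and $V$ are large and stable, and $\rho$ is
any concentrated $G$-morphism sending generic points to generic points.
Then $i_*\rho\pb j^*$ is an equivalence if and only if the diagram becomes
a rational almost principal $N$-bundle after shrinking $U$ and $V$.

\section{Arbitrary equivalences}\label{abstract.sec}

\para\label{abstract.par}
In this section, $S=\Spec k$ for a commutative ring $k$. Let $\Rep(H)$ be
the category of $H$-modules which are finite projective over $k$. We assume
that the left regular representation $k[H]$ is a filtered colimit of
objects $E_\alpha$ of $\Rep(H)$. This is automatic if $H$ is trivial, or if
$k$ is a field or a Dedekind domain \cite{Serre}.

Let $X$ be a $G$-scheme and $Y$ an $H$-scheme, both concentrated and
locally Krull. We assume that $Y$ is {\em $H$-connected}: it is nonempty,
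and is not the disjoint union of two nonempty $H$-stable open subsets.
A functor $\Phi:\Rf(H,Y)\to\Rf(G,X)$ is {\em $\Rep(H)$-linear} if it is
$k$-linear and is equipped with natural isomorphisms
\[
c_{E,M}:\Phi(E\otimes_kM)\cong E\otimes_k\Phi M\qquad(E\in\Rep(H))
\]
compatible with the unit and with associativity.

Let $\cP(X)$ be the category with the objects of $\Rf(G,X)$, whose
morphisms are the $(N,\cO_X)$-linear maps. Likewise $\cP(Y)$ has the
objects of $\Rf(H,Y)$, and all $\cO_Y$-linear maps.

\begin{lemma}\label{dense.lem}
\begin{enumerate}
\item[\bf 1] The functor $F\mapsto\Hom(?,F)$ identifies $\Rf(N,X)$ with the
category of those additive contravariant functors on $\cP(X)$ which are
kernels of maps between representable functors. The same holds for $\Rf(Y)$
and $\cP(Y)$.
\item[\bf 2] Given two additive functors on $\Rf(Y)$ which preserve
kernels, every isomorphism between their restrictions to $\cP(Y)$ extends
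to $\Rf(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf 1}. By Lemma~\ref{cover.lem}, there is a complex
$P_1\to P_0\to F^*\to0$, exact on $X\lo$, with $P_i\in\cP(X)$. So
$F=\Ker(P_0^*\to P_1^*)$, and it remains to prove full faithfulness.
Let $\tau:\Hom(?,F)\to\Hom(?,F')$ be natural. If $v:P\to F$ is surjective
on $X\lo$, then $\tau(v)$ kills every map from $\cP(X)$ into $\Ker v$. So
it kills $\Ker v$, and $\tau(v)=wv$ for a unique $w:F\to F'$. For any
$v':P'\to F$, apply this to $(v,v'):P\oplus P'\to F$. We get
$\tau(v')=wv'$. The case of $Y$ is the case $G=H$.

{\bf 2}. Let $\gamma$ be the isomorphism. A map $e:M\to P$ which is the
kernel of a morphism of $\cP(Y)$ determines an isomorphism $\gamma_M$.
Let $w:M\to P'$ with $P'\in\cP(Y)$. The cokernel $C$ of
$(e,w):M\to P\oplus P'$ is an extension of $\Coker e$ by $P'$, and so is
torsion-free. Thus $C$ embeds in $C^{**}$, and hence in an object of
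$\cP(Y)$. So $(e,w)$ is again such a kernel. The two projections show that
$\gamma_M$ and $\gamma_{P'}$ commute with $w$. It follows that $\gamma_M$
is independent of $e$, and natural in $M$.
\end{proof}

\begin{lemma}\label{deequiv.lem}
A $\Rep(H)$-linear equivalence $\Phi$ extends to a $k$-linear equivalence
$\Phi':\Rf(Y)\to\Rf(N,X)$ with the following properties, for
$P,P'\in\Rf(H,Y)$.
\begin{enumerate}
\item[\bf 1] $\Phi':\Hom_{\cO_Y}(P,P')\to\Hom_{N,\cO_X}(\Phi P,\Phi P')$ is
$H$-linear.
\item[\bf 2] $\Phi'(\epsilon\otimes1_P)=(\epsilon\otimes1)c_{E,P}$ for
$E\in\Rep(H)$ and $\epsilon\in E^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $F,F'\in\Rf(G,X)$, the $k$-module $\Lambda=\Hom_{N,\cO_X}(F,F')$ is an
$H$-module, by (\ref{syz.par}) and because $X$ is concentrated. Sending $w$
to the function $\tilde w:h\mapsto hw$, we get
\begin{equation}\label{regular.eq}
\Lambda\cong(k[H]\otimes_k\Lambda)^H
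=\varinjlim\Hom_{G,\cO_X}(F,E_\alpha\otimes_kF').
\end{equation}
The same holds on $Y$. So $\Phi$ and $c$ give bijections between the sets
of morphisms of $\cP(Y)$ and those of $\cP(X)$.

Under (\ref{regular.eq}), composition is given by the multiplication of
$k[H]$, the inclusion of the $G$-linear maps by its unit, and the action of
$H$ by right translation. The last is the comultiplication
$k[H]\to k[H]\otimes k[H]$, with $H$ acting trivially on the second factor.
All three are maps of $H$-modules. As the objects of $\Rep(H)$ are finitely
presented, they are colimits of morphisms of $\Rep(H)$. By the naturality
and associativity of $c$, our bijections respect them. We obtain an
equivalence $\cP(Y)\to\cP(X)$ which extends $\Phi$ and satisfies {\bf 1}.

For $w=\epsilon\otimes1$, the map $\tilde w$ is induced by the $H$-linear
map $E\to k[H]$ sending $v$ to $h\mapsto\epsilon(h^{-1}v)$. So {\bf 2} also
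follows from the naturality of $c$. Finally, apply
Lemma~\ref{dense.lem},~{\bf 1}.
\end{proof}

\begin{theorem}\label{abstract.thm}
In the situation of {\rm(\ref{abstract.par})}, let
$\Phi:\Rf(H,Y)\to\Rf(G,X)$ be a $\Rep(H)$-linear equivalence.
\begin{enumerate}
\item[\bf 1] There are $L\in\Rf(H,Y)$ of rank one, a $G$-stable large open
subset $i:U\to X$, and a $G$-morphism $\rho:U\to Y$ which is weakly
principal in codimension one, such that
\[
\Phi\cong i_*\rho\pb\bigl((L\otimes?)^{**}\bigr)
\]
as $\Rep(H)$-linear functors. Conversely, all such data define an
equivalence.
\item[\bf 2] $L$ is unique up to isomorphism, and $\rho$ is unique up to
restriction to a large open subset.
\item[\bf 3] If $G$ and $H$ are affine of finite presentation, $U$ can be
chosen so that $\rho$ gives a $G$-enriched rational almost principal
$N$-bundle {\rm(\ref{diagram.eq})}.
\end{enumerate}
\end{theorem}

\begin{proof}
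Let $\Phi'$ be as in Lemma~\ref{deequiv.lem}. A morphism of $\Rf(Y)$ or of
$\Rf(N,X)$ is monic if and only if its kernel is zero, and epic if and only
if the double dual of its cokernel is zero. So $\Phi'$ preserves generic
isomorphisms, which are the morphisms that are both monic and epic.

\step{Step 1. Normalization.}
Let $Q=\Phi^{-1}(\cO_X)$. It is nonzero and $Y$ is $H$-connected, so $Q$ has
positive rank on every component of $Y$. Let $Q_0$ be the summand of $Q$ on
one component, and $r$ its rank. There is a generic isomorphism
$I^{\oplus r}\to Q_0$ for a reflexive ideal $I$. So
$(\Phi'I)^{\oplus r}$ is generically isomorphic to a nonzero summand of
$\cO_X$, and $r=1$. Set $L=Q^*$. Replacing $\Phi$ by
$\Phi((Q\otimes?)^{**})$, we may assume that $\Phi(\cO_Y)=\cO_X$.

\step{Step 2. Construction of $\rho$ on $X\lo$.}
Write $K(M)$ for the module of rational sections of a sheaf $M$, and set
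$K_Y=K(\cO_Y)$ and $K_X=K(\cO_X)$. Let $M\in\Rf(Y)$. An element of $K(M)$
is a map $I\to M$, where $I$ is a small enough reflexive ideal which is
generically $\cO_Y$. Applying $\Phi'$, we get a natural additive map
$\sigma_M:K(M)\to K(\Phi'M)$. As $\Phi'$ respects composition,
$\sigma=\sigma_{\cO_Y}:K_Y\to K_X$ is a $k$-algebra map, and $\sigma_M$ is
$\sigma$-semilinear. The induced map $K_X\otimes_{K_Y}K(M)\to K(\Phi'M)$ is
bijective. Indeed, this holds for sums of summands of $\cO_Y$, and every
$M$ is connected to such a sum by generic isomorphisms. We use it as an
identification. The map $\sigma$ assigns a generic point $\rho(\xi)$ of $Y$
to each generic point $\xi$ of $X$.

Fix $x\in X$ of codimension one. For a divisor $D$ on $Y$, define
$\nu(D)\in\mathbb Z$ by $(\Phi'\cO_Y(-D))_x=\mathfrak m_x^{\nu(D)}$. Then
\begin{equation}\label{nu.eq}
\nu(\dv t)=\ord_x\sigma(t)\qquad(t\in K_Y^\times).
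\end{equation}
An equivalence preserves meets and joins of subobjects, so $\nu$ preserves
$\max$ and $\min$. Let $y$ be a prime divisor, and let $D\leq D'$ have the
same coefficient at $y$. Then
\[
D=\min(D+y,D'),\qquad D'+y=\max(D+y,D').
\]
So $\nu(D+y)=\nu(D)$ if and only if $\nu(D'+y)=\nu(D')$. Thus whether $\nu$
jumps from $D$ to $D+y$ depends only on $y$ and $\ord_yD$. If jumps
occurred at two prime divisors $y\neq y'$, they would therefore occur at
the same $D$. This contradicts $\min(D+y,D+y')=D$. As divisors have finite
support, either $\nu=0$, or $\nu$ is a nonconstant function of $\ord_y$ for
a unique $y$.

In the first case set $\rho(x)=\rho(\xi)$, where $\xi$ is the generic point
of the component of $x$. In the second case set $\rho(x)=y$; by
(\ref{nu.eq}), $\nu$ is then a positive multiple of $\ord_y$. In both cases
$\sigma$ induces a flat local homomorphism $\cO_{Y,\rho(x)}\to\cO_{X,x}$.
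By (\ref{nu.eq}), only finitely many $x$ lie over a given point of
codimension one.

For $M\in\Rf(Y)$ and $x\in X\lo$, we have
\begin{equation}\label{stalk.eq}
(\Phi'M)_x=\cO_{X,x}\otimes M_{\rho(x)}.
\end{equation}
To see this, work on the component of $\rho(x)$ and choose a basis $(m_l)$
of $M_{\rho(x)}$. There is a divisor $D$, not involving $\rho(x)$, with
$\bigoplus\cO(-D)m_l\subset M\subset\bigoplus\cO(D)m_l$. Apply $\Phi'$, and
note that $\nu(D)=\nu(-D)=0$.

\step{Step 3. Equivariance in codimension one.}
Let $z\in G\times X$ be such that $p(z),a(z)\in X\lo$. Let $R$ be its local
ring, and $(g,u)\in G(R)\times X(R)$ the canonical point. Consider the
flat morphisms
\[
t=\rho(u),\qquad t_1=f(g)t,\qquad t_2=\rho(gu)
\]
from $\Spec R$ to $Y$. For $P\in\Rf(H,Y)$, the linearizations and
(\ref{stalk.eq}) give
\[
\gamma_P:t_1^*P\cong t^*P\cong u^*\Phi P\cong(gu)^*\Phi P\cong t_2^*P.
\]
We claim that $t_1=t_2$ and that $\gamma_P$ is the identity.

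Let $w\in R\otimes_k\Hom_{\cO_Y}(P,P')$. The first isomorphism carries
$t_1^*(f(g)w)$ to $t^*w$, and the third carries $u^*(\Phi'w)$ to
$(gu)^*(g\Phi'w)$. By Lemma~\ref{deequiv.lem}, $g\Phi'w=\Phi'(f(g)w)$. So
$\gamma$ is natural on $\cP(Y)$. By Lemma~\ref{dense.lem},~{\bf 2}, it
extends to $\Rf(Y)$. Taking directed unions, it extends to all divisorial
$\cO_Y$-modules. It is the identity on $\cO_Y$.

Set $y=\rho(a(z))$, and let $T$ be the direct image of the structure sheaf
under the affine morphism $Y_{(y)}\to Y$. The map $\cO_Y\to T$ becomes an
isomorphism under $t_2^*$, and hence under $t_1^*$. So $t_1$ factors
through $Y_{(y)}$ too, and $\gamma_T$ is the identity of $R$. Naturality
for the multiplications by elements of $\cO_{Y,y}$ on $T$ shows that $t_1$
and $t_2$ induce the same map $\cO_{Y,y}\to R$. So $t_1=t_2$. A basis of
$P_y$ gives a map $P\to T^{\oplus r}$ which becomes an isomorphism under
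$t_1^*$. Hence $\gamma_P$ is the identity.

\step{Step 4. Extension to an open subset.}
Call an affine open subset $V$ of $Y$ {\em good} if $V\to Y$ is affine. By
(\ref{limit.par}), the union $Y^\circ$ of the good subsets is the set of
$y$ such that $Y_{(y)}\to Y$ is affine. So $Y^\circ$ is large. It is also
$H$-stable. Indeed, for a faithfully flat $\cO_{Y,y}$-algebra $R$, descent
shows that $y\in Y^\circ$ if and only if the graph
$\Spec R\to Y\times\Spec R$ is affine. This condition is unchanged by the
action of $H(R)$.

For good $V$, let $U_V$ be the complement in $X$ of the closures of all
$x\in X\lo$ with $\rho(x)\notin V$. We remove some components and finitely
many other prime divisors, so $U_V$ is open. The map $\sigma$ sends
$\Gamma(V,\cO)$ into $\Gamma(U_V,\cO)$, and so defines a morphism
$U_V\to V$. The intersection of two good subsets is good, and
$U_{V\cap V'}=U_V\cap U_{V'}$. Hence these morphisms glue to
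$\rho:U\to Y^\circ$, where $U=\bigcup U_V$ is large. By (\ref{stalk.eq}),
\begin{equation}\label{iso.eq}
\rho\pb M\cong(\Phi'M)|_U\quad\text{naturally in }M\in\Rf(Y).
\end{equation}

Let $z\in G\times U$, and define $R$ and $t_1$ as in Step~3. As $R$ is
local and $Y^\circ$ is stable, $t_1$ factors through a good $V$. We show
that $a(z)\in U_V$. Let $x'\in X\lo$ be a generization of $a(z)$, and let
$\pi$ generate its maximal ideal. By flatness there is a point
$z'\in\Spec R$ with $a(z')=x'$ which is generic in its fiber. Let $R'$ be
its local ring. The closed point is the only zero of $\pi$ in $\Spec R'$.

Suppose that $p(z')\notin X\lo$. Then $\Spec\cO_{X,p(z')}$ has a
quasi-compact large open subset which misses the closed point. By flat
base change, its inverse image in $\Spec R'$ has $R'$ as its ring of
functions. But $\pi$ is invertible there, which is absurd. So Step~3
applies to $z'$, and gives $\rho(x')=t_1(z')\in V$. Hence $a(z)\in U_V$,
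and $U$ is $G$-stable.

Now $t_2$ is defined on $\Spec R$, and both $t_1$ and $t_2$ map into the
affine scheme $V$. Invert in $R$ all nonzero elements of $\cO_{X,a(z)}$ and
of $\cO_{X,p(z)}$. By flatness $R$ embeds in this localization, and Step~3
applies at each of its primes. So $t_1=t_2$, that is, $\rho$ is a
$G$-morphism. By (\ref{syz.par}), the pullback of a reflexive sheaf to
$\Spec R$ embeds in a free module. The same argument therefore shows that
(\ref{iso.eq}) is $G$-linear when $M\in\Rf(H,Y)$.

\step{Step 5. Conclusion.}
We have $\Phi\cong i_*\rho\pb$. This isomorphism is natural for the maps
$\epsilon\otimes1$, so it is $\Rep(H)$-linear by
Lemma~\ref{deequiv.lem},~{\bf 2}. Since $\rho\pb$ is an equivalence,
Theorem~\ref{criterion.thm} shows that $\rho$ is weakly principal in
codimension one. The same theorem gives the converse. This proves {\bf 1}.

For {\bf 2}, note that $L^*\cong\Phi^{-1}(\cO_X)$. Suppose that $\rho_1$
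and $\rho_2$ give isomorphic $\Rep(H)$-linear functors. By
(\ref{regular.eq}) the isomorphism is natural on $\cP(Y)$, and by
Lemma~\ref{dense.lem} it extends to $\Rf(Y)$. On $\cO_Y$ it is
multiplication by a unit. So the two functors have the same $\sigma$ and
the same functions $\nu$. That is, $\rho_1$ and $\rho_2$ pull back rational
functions and divisors in the same way. Hence they agree on
$\Spec\cO_{X,x}$ for all $x\in X\lo$. Their equalizer is then a large
subscheme of a reduced scheme, and so is a large open subscheme.

For {\bf 3}, take a quasi-compact large open subset $U_0$ of $U$. As $G$ is
flat of finite presentation, $GU_0$ is a quasi-compact $G$-stable open
subset. Apply Theorem~\ref{converse.thm} to $\rho:GU_0\to Y$.
\end{proof}

\section*{\large Chapter~2. Examples and Applications}

\section{Small actions and the role of the hypotheses}\label{ex.sec}

\para
An action is {\em small} if it is free on a stable large open subset
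\cite[section~14]{H3}. For a finite group scheme which is not reduced,
smallness is not the same as the absence of pseudoreflections \cite{H3}.
It can, however, be read from the categories alone.

\begin{corollary}
Let $G$ be an affine group scheme of finite type over a field $k$, acting
on a Krull domain $B$. If $\Rf(G,\Spec B)$ is equivalent, as an abstract
category, to $\Rf(\Spec A)$ for some Krull domain $A$, then the action is
small. If $G$ is finite, the action is small if and only if
$\Rf(G,\Spec B)$ is equivalent to $\Rf(\Spec B^G)$.
\end{corollary}

\begin{proof}
An equivalence of additive categories is additive. The endomorphism ring of
the identity functor of $\Rf(\Spec A)$ is $A$. So the equivalence gives $A$
a $k$-algebra structure for which it is $k$-linear. Apply
Theorem~\ref{abstract.thm},~{\bf 3} with $H$ trivial. The ring $B^G$ is a
Krull domain \cite[(6.3)]{H1}. That a small action of a finite group scheme
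yields the equivalence is proved in \cite[section~14]{H3}.
\end{proof}

\begin{example}\label{dense.ex}
Theorem~\ref{criterion.thm} goes beyond almost principal bundles even if
everything is affine. Let $(\alpha_n,\beta_n)_{n\geq1}$ enumerate
$\mathbb Z^2$. Set $B_0=\mathbb C[s,t]$,
\[
B_n=B_{n-1}[u_n,v_n]/\bigl((s-\alpha_n)u_n+(t-\beta_n)v_n-1\bigr),
\]
and $B=\bigcup B_n$. Let $G=N=\prod_{n\geq1}\mathbb G_a$. An element $c$ of
the $n$th factor acts by $u_n\mapsto u_n+c(t-\beta_n)$ and
$v_n\mapsto v_n-c(s-\alpha_n)$.

The scheme $\Spec B_n$ is a Zariski locally trivial $\mathbb A^1$-bundle
over the complement of a closed subset of codimension two in
$\Spec B_{n-1}$. So each $B_n$ is a smooth factorial domain, and its prime
elements stay prime in $B_{n+1}$. Hence $B$ is factorial.

The morphism $\varphi:X=\Spec B\to Y=\mathbb A^2$ is flat and affine. For
$y\in Y\lo$ and each $n$, one of $s-\alpha_n$ and $t-\beta_n$ is a unit at
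$y$. So $X_{(y)}$ is a trivial $N$-bundle, and $\varphi\pb$ is an
equivalence. But the image of $\varphi$ misses the dense set $\mathbb Z^2$.
It contains no nonempty open subset, and $\varphi$ is not almost principal.
\end{example}

\begin{example}\label{anti.ex}
Let $G=N$ be any non-affine group scheme of finite type over a field $k$.
There is a nontrivial normal subgroup scheme $N_0$ such that
$\Gamma(N_0,\cO)=k$ and $\bar N=N/N_0$ is affine
\cite[III, \S3, no.~8]{DG}. Embed $\bar N$ in $X=GL_n$, and let $Y$ be the
smooth variety $\bar N\backslash X$. The map $N\times X\to X\times_YX$ is
identified with $N\times X\to\bar N\times X$. So $\varphi:X\to Y$ satisfies
{\bf W1}--{\bf W3}, and $\varphi\pb$ is an equivalence. The action is
nowhere free.
\end{example}

\begin{example}\label{sharp.ex}
We work over $\mathbb C$.
\begin{enumerate}
\item[\bf 1] {\bf W3} does not follow from {\bf W1} and {\bf W2}. Let $G$ be
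trivial and $Y=\mathbb A^1$. Obtain $X$ by gluing the schemes $Y_{(y)}$,
for all closed points $y$, along their generic points.
\item[\bf 2] The criterion fails if $H$ is not affine. Let $G=H=X$ be an
elliptic curve and $Y$ a point. Then $\varphi\pb$ is an equivalence between
two copies of the category of finite dimensional vector spaces, but
{\bf W2} fails.
\item[\bf 3] It fails if $G$ is not quasi-compact. Let $G=N$ be the constant
group of even finitary permutations of an infinite set, and let $X=Y$ be a
point. This group is simple and contains $(\mathbb Z/2)^n$ for all $n$, so
its finite dimensional representations are trivial. Again $\varphi\pb$ is
an equivalence and {\bf W2} fails.
\item[\bf 4] In Theorem~\ref{abstract.thm}, $Y$ must be $H$-connected. Take
$G=N=\mathbb Z/2$, with $X$ one point and $Y$ two points.
\item[\bf 5] In Theorem~\ref{abstract.thm}, linearity over $k$ is not
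enough. Let $G=H=(\mathbb Z/2)^2$, and let $X$ and $Y$ be its quotients by
two different subgroups of order two. Both categories are equivalent to
$\Rep(\mathbb Z/2)$, but there is no $G$-morphism $X\to Y$.
\end{enumerate}
\end{example}

\end{document}
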